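\documentclass[a4paper,12pt]{amsart}
\usepackage{hyperref,amsmath,amsthm,amsfonts,amssymb}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that quaternionic maps are twistorial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize From a single first-order identity, we deduce two theorems of Ianu\c s, Marchiafava,
Ornea and Pantilie about maps between quaternionic manifolds whose differential is nonzero on a dense set:

$\bullet$ The quaternionic maps are those with a lift which is holomorphic for the integrable almost complex
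structures of the twistor spaces.

$\bullet$ The totally geodesic quaternionic maps are those with a lift which is holomorphic for the
nonintegrable ones.

We also show that, on a connected manifold, it suffices to assume the map nonconstant.}
\end{quote}

\section*{Introduction}

A \emph{quaternionic manifold} $M$ carries a bundle of algebras of endomorphisms of $TM$, each isomorphic
to $\Hq$, and a torsion-free connection preserving this bundle. The complex structures contained in these
algebras form a sphere bundle $Z_M$, the \emph{twistor space}. It has two natural almost complex
structures, one integrable \cite{Sal} and the other not (cf.\ \cite{EelSal}).

Ianu\c s, Marchiafava, Ornea and Pantilie \cite{IMOP} call a map $\phi:M\to N$ \emph{quaternionic}, with respect
to a lift $\Phi:Z_M\to Z_N$, if $\dif\phi\circ J=\Phi(J)\circ\dif\phi$ for all $J\in Z_M$. Their main result
\cite[Theorem 3.5]{IMOP} says that, if $\dif\phi$ is nonzero on a dense set, this algebraic condition is equivalent
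to the holomorphicity of $\Phi$ for the integrable structures. Their proof reduces to submersions, by way of quaternionic
submanifolds, and then uses the integrability of the twistor space and the classification of quaternionic
connections. Later work, such as \cite{MarPan}, quotes the result from \cite{IMOP}.

In this note we replace these steps by a dimension count. The failure of $\Phi$ to be holomorphic
on a given tangent vector is an imaginary quaternion $D$. The symmetry of the second fundamental form of $\phi$
forces $D\circ\dif\phi$ to have rank at most three. But a nonzero quaternionic linear map has rank at least four,
so $D=0$ (Theorem \ref{thm:plus}). The same formula, with the opposite sign, settles the nonintegrable
case (Theorem \ref{thm:minus}). No earlier theorem of quaternionic geometry is used.

Section \ref{section:1} contains two elementary lemmas, and Section \ref{section:2} the definitions.
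The two theorems are proved in Section \ref{section:3}. In Section \ref{section:4}, which is not needed for
these proofs, we show that a nonconstant quaternionic map on a connected manifold has constant rank, and is totally
geodesic for exactly one quaternionic connection on its domain (Theorem \ref{thm:rank}). The Appendix records
what is taken from earlier work, in particular from \cite{IMOP} and \cite{IvaMinZam}.

\section{Quaternionic vector spaces} \label{section:1}

A \emph{quaternionic vector space} (see \cite{AleMar96}) is a nonzero finite-dimensional real vector space $E$
with a unital subalgebra $\widetilde Q_E\subseteq{\rm End}(E)$ isomorphic to $\Hq$. Every nonzero element of
$\widetilde Q_E$ is invertible. We write $Q_E$ for the three-dimensional Euclidean space of imaginary elements,
and $Z_E=\{J\in Q_E\,|\,J^2=-{\rm Id}\}$ for its unit sphere. Dimensions and ranks are taken over $\R$.

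\begin{lem} \label{lem:rank}
Let $t:E\to F$ be a nonzero linear map between quaternionic vector spaces, and let $T:Z_E\to Z_F$ satisfy
$tJ=T(J)\,t$ for all $J\in Z_E$. Then:

{\rm (i)} $T$ extends to an isomorphism of algebras $\widetilde Q_E\to\widetilde Q_F$.

{\rm (ii)} If $D\in Q_F$ and $Dt$ has rank at most three, then $D=0$.
\end{lem}
\begin{proof}
Any $q\in\widetilde Q_E$ has the form $a+bJ$ with $a,b\in\R$ and $J\in Z_E$, so $tq=q't$ for $q'=a+b\,T(J)$.
This equation determines $q'\in\widetilde Q_F$, as $t\neq0$ and nonzero elements of $\widetilde Q_F$ are invertible.
Hence $q\mapsto q'$ is a morphism of unital algebras extending $T$. It is bijective because $\Hq$ is a division algebra.

In particular, the image of $t$ is a nonzero $\widetilde Q_F$-module, so $t$ has rank at least four.
If $D\neq0$ then $D$ is invertible, and $Dt$ has the same rank as $t$.
\end{proof}

The second lemma is needed only for the nonintegrable structures.

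\begin{lem} \label{lem:sym}
Let $B$ be a symmetric, vector-valued, bilinear form on a quaternionic vector space $E$.
If $B(JX,JX)=-B(X,X)$ for all $J\in Z_E$ and $X\in E$, then $B=0$.
\end{lem}
\begin{proof}
Take anticommuting $I,J\in Z_E$. Then $IJ\in Z_E$, and
$$-B(X,X)=B(IJX,IJX)=-B(JX,JX)=B(X,X)\;.$$
Thus $B(X,X)=0$ for all $X$, and we polarise.
\end{proof}

\section{Quaternionic manifolds and maps} \label{section:2}

As in \cite{IMOP}, manifolds and maps, including lifts to twistor spaces, are smooth.

\begin{defn}[\cite{Sal}]
Let $\widetilde Q_M\subseteq{\rm End}(TM)$ be a subbundle which makes each tangent space of $M$ a quaternionic
vector space. A \emph{quaternionic connection} is a torsion-free connection $\nabla^M$ on $M$ which preserves
$\widetilde Q_M$. With these data, $M$ is a \emph{quaternionic manifold}.
\end{defn}

In dimension four, $\widetilde Q_M$ is an oriented conformal structure, which in \cite{IMOP} is also required
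to be anti-self-dual. Our arguments are valid with or without this requirement.

Let $Q_M$ be the bundle of imaginary elements of $\widetilde Q_M$, and $\pi_M:Z_M\to M$ its unit sphere bundle.
A curve in $Z_M$ is a field of complex structures $J(s)$ along a curve $x(s)$ in $M$. We identify its velocity
with the pair $(X,V)$, where $X=\dot x$ and $V$ is the covariant derivative of $J(s)$. For $J\in Z_M$ over $x$, this gives
$$T_JZ_M=T_xM\oplus\{V\in(Q_M)_x\,|\,VJ=-JV\}\;,$$
the horizontal vectors being those of the form $(X,0)$. The two almost complex structures of $Z_M$ are
$$\J^{\pm}(X,V)=(JX,\pm JV)\;.$$
Here $\J^+$ is the integrable one and $\J^-$ the nonintegrable one; in \cite{IMOP} they are denoted by $\J_M$ and $\J'_M$.

\begin{defn}[\cite{IMOP}]
Let $\phi:M\to N$ be a map between quaternionic manifolds. A \emph{lift} of $\phi$ is a map $\Phi:Z_M\to Z_N$
with $\pi_N\circ\Phi=\phi\circ\pi_M$. With respect to a given lift $\Phi$, the map $\phi$ is called

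\quad(a) \emph{quaternionic}, if $\dif\phi\circ J=\Phi(J)\circ\dif\phi$ for all $J\in Z_M$;

\quad(b) \emph{$\J^{\pm}$-twistorial}, if $\dif\Phi\circ\J^{\pm}=\J^{\pm}\circ\dif\Phi$.
\end{defn}

The \emph{second fundamental form} of $\phi$ is $B=\nabla\dif\phi$, that is,
$$B(X,Y)=\nabla^N_X\bigl(\dif\phi(Y)\bigr)-\dif\phi\bigl(\nabla^M_XY\bigr)\;.$$
It is symmetric because both connections are torsion-free. The map $\phi$ is \emph{totally geodesic} if $B=0$.

\begin{rem} \label{rem:Q}
Suppose that $\phi$ is quaternionic and that $\dif\phi$ is nonzero on a dense set. By Lemma \ref{lem:rank}(i),
over this set $\Phi$ is fibrewise the restriction of an isomorphism of algebras. As ${\rm Aut}(\Hq)={\rm SO}(3)$ is compact,
the same holds everywhere, by continuity. Thus $\Phi$ identifies $Q_M$ with $\phi^*Q_N$. The connections induced on this bundle by
$\nabla^M$ and $\nabla^N$ coincide exactly when $\dif\Phi$ sends horizontal vectors to horizontal vectors.
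\end{rem}

\section{Twistorial maps between quaternionic manifolds} \label{section:3}

Throughout this section, $\phi:M\to N$ is a map between quaternionic manifolds and $\Phi$ is a lift of it.
Given $J\in Z_M$ over $x\in M$, we put $t=\dif\phi_x$ and $J'=\Phi(J)$. For $(X,V)\in T_JZ_M$ we write
$$\dif\Phi(X,V)=\bigl(tX,\,W(X,V)\bigr)\;.$$
Then
\begin{equation} \label{e:defect}
\bigl(\dif\Phi\circ\J^{\pm}-\J^{\pm}\circ\dif\Phi\bigr)(X,V)=\bigl(tJX-J'tX,\;D^{\pm}(X,V)\bigr)\;,
\end{equation}
where $D^{\pm}(X,V)=W(JX,\pm JV)\mp J'\,W(X,V)$ belongs to $(Q_N)_{\phi(x)}$. So, for either sign,
$\phi$ is $\J^{\pm}$-twistorial if and only if it is quaternionic and $D^{\pm}=0$ at every $J$.

\begin{prop} \label{prop:identity}
If $\phi$ is quaternionic then, for all $(X,V)\in T_JZ_M$ and $Y\in T_xM$,
\begin{align}
W(X,V)\,tY&=tVY+B(X,JY)-J'B(X,Y)\;, \label{e:W}\\
D^{\pm}(X,V)\,tY&=B(JX,JY)\mp B(X,Y)-J'\bigl(B(JX,Y)\pm B(X,JY)\bigr)\;. \label{e:D}
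\end{align}
\end{prop}
\begin{proof}
Let $J(s)$ be a curve in $Z_M$ with initial velocity $(X,V)$. The covariant derivative at $s=0$ of
$\Phi(J(s))\circ\dif\phi=\dif\phi\circ J(s)$, evaluated on $Y$, is
$$W(X,V)\,tY+J'B(X,Y)=B(X,JY)+tVY\;.$$
This is \eqref{e:W}. Since $J't=tJ$, it gives
\begin{align*}
W(JX,\pm JV)\,tY&=\pm\,tJVY+B(JX,JY)-J'B(JX,Y)\;,\\
J'\,W(X,V)\,tY&=tJVY+J'B(X,JY)+B(X,Y)\;.
\end{align*}
Adding $\mp1$ times the second line to the first, we obtain \eqref{e:D}.
\end{proof}

We can now prove the main theorem.

\begin{thm}[{\cite[Theorem 3.5]{IMOP}}] \label{thm:plus}
Suppose that the zero set of $\dif\phi$ has empty interior. Then, with respect to $\Phi$,
the map $\phi$ is $\J^+$-twistorial if and only if it is quaternionic.
\end{thm}
\begin{proof}
By \eqref{e:defect}, we only have to show that $D^+=0$ when $\phi$ is quaternionic. The points of $Z_M$
at which $t\neq0$ are dense, so by continuity we may assume $t\neq0$.

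Fix $(X,V)\in T_JZ_M$. With the upper signs, the right-hand side of \eqref{e:D} is symmetric in $X$ and $Y$,
and does not involve $V$. Hence, for every $Y\in T_xM$,
$$D^+(X,V)\,tY=D^+(Y,0)\,tX\;\in\;\{\,q\,tX\,|\,q\in(Q_N)_{\phi(x)}\}\;.$$
The space on the right is independent of $Y$ and has dimension at most three.
Thus $D^+(X,V)\,t$ has rank at most three, and $D^+(X,V)=0$ by Lemma \ref{lem:rank}(ii).
\end{proof}

The lower signs in \eqref{e:D} give the companion result.

\begin{thm}[{\cite[Theorem 3.7]{IMOP}}] \label{thm:minus}
Suppose that the zero set of $\dif\phi$ has empty interior. Then, with respect to $\Phi$, these three conditions are equivalent:

\quad{\rm (i)} $\phi$ is $\J^-$-twistorial.

\quad{\rm (ii)} $\phi$ is quaternionic, and $\nabla^M$, $\nabla^N$ induce the same connection on $Q_M=\phi^*Q_N$.

\quad{\rm (iii)} $\phi$ is quaternionic and totally geodesic.
\end{thm}
\begin{proof}
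Each condition implies that $\phi$ is quaternionic, so assume this. Then (i) means that $D^-=0$ and,
by Remark \ref{rem:Q}, (ii) means that $W(X,0)=0$, for all $J$ and $X$.

If (i) holds, \eqref{e:D} with $Y=X$ gives $B(JX,JX)=-B(X,X)$. If (ii) holds, \eqref{e:W} gives
$B(X,JY)=J'B(X,Y)$, and the symmetry of $B$ again yields $B(JX,JX)=-B(X,X)$. In both cases $B=0$, by Lemma \ref{lem:sym}.

Conversely, if $B=0$ then \eqref{e:D} and \eqref{e:W} give $D^-(X,V)\,t=0$ and $W(X,0)\,t=0$.
Hence $D^-(X,V)$ and $W(X,0)$ vanish wherever $t\neq0$, and so everywhere, by continuity.
\end{proof}

\section{Further results} \label{section:4}

We now show that the hypothesis on the zero set of $\dif\phi$ serves only to exclude constant maps.

\begin{thm} \label{thm:rank}
Let $\phi:M\to N$ be a nonconstant map between quaternionic manifolds, quaternionic with respect to $\Phi$,
with $M$ connected. Then $\dif\phi$ has constant rank; in particular, it is nowhere zero.
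Moreover, given $\nabla^N$, there is exactly one quaternionic connection on $M$ for which $\phi$ is totally geodesic.
\end{thm}
\begin{proof}
Let $U\neq\emptyset$ be the open set on which $\dif\phi\neq0$. Over $U$ we identify $Q_M$ with $\phi^*Q_N$.
Both connections on this bundle are metric, so there is a unique $Q_M$-valued $1$-form $a$ on $U$ with
$\nabla^N_Xq-\nabla^M_Xq=[a(X),q]$ for all sections $q$ of $Q_M$. At each $J$ over $U$ we then have
\begin{equation} \label{e:a}
W(X,0)=[a(X),J]\;,
\end{equation}
and Theorem \ref{thm:plus} gives $[a(JX),J]=J\,[a(X),J]$.

Write $a=\sum_ia_iJ_i$ in a local orthonormal frame of $Q_M$ with $J_1J_2=J_3$. As $[a,J_1]=2a_3J_2-2a_2J_3$,
taking $J=J_1$ gives $a_3\circ J_1=a_2$, whence $a_3\circ J_3=a_2\circ J_2$. By cyclic permutation, the three
forms $a_i\circ J_i$ are equal. Their common value $\alpha=\frac13\sum_ia_i\circ J_i$ is independent of the frame,
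and $a_i=-\alpha\circ J_i$. Define
$$S(X,Y)=\alpha(X)Y+a(X)Y+\alpha(Y)X+a(Y)X\;.$$
The last two terms form the map $Y\mapsto\alpha(Y)X-\sum_i\alpha(J_iY)J_iX$, which commutes with $J_1,J_2,J_3$,
by the quaternionic identities. So $[S(X,\cdot),q]=[a(X),q]$ for $q\in Q_M$. As $S$ is symmetric, $\nabla^M+S$ is a
quaternionic connection on $U$, and it induces the same connection on $Q_M$ as $\nabla^N$. By Theorem \ref{thm:minus},
it makes $\phi|_U$ totally geodesic; that is,
\begin{equation} \label{e:S}
(\nabla_X\dif\phi)(Y)=\dif\phi\bigl(S(X,Y)\bigr)\quad\text{on }U\;.
\end{equation}

Suppose that $U\neq M$. Choose a smooth path $\gamma:[0,1]\to M$ with $\gamma([0,1))\subseteq U$ and $\gamma(1)\notin U$.
The left-hand side of \eqref{e:a} is defined and continuous over all of $Z_M$, so $a$, and hence $S$, is bounded along $\gamma|_{[0,1)}$.
Let $u(s)$ be the matrix of $\dif\phi_{\gamma(s)}$ in frames parallel for $\nabla^M$ and $\nabla^N$.
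By \eqref{e:S}, $|\dot u|\leq c\,|u|$ on $[0,1)$, for some constant $c$. Therefore $|u(1)|\geq e^{-c}|u(0)|>0$, a contradiction.
Thus $U=M$. As $\dif\phi$ is parallel for $\nabla^M+S$ and $\nabla^N$, its rank is constant.

Finally, two quaternionic connections on $M$ which make $\phi$ totally geodesic induce the same connection on $Q_M$,
by Theorem \ref{thm:minus}. That theorem, applied to the identity map of $M$, then shows that they are equal.
\end{proof}

Each of the conditions in Theorems \ref{thm:plus} and \ref{thm:minus} implies that $\phi$ is quaternionic.
This gives the following statement, noted in \cite{IMOP} for real-analytic maps.

\begin{cor}
If $M$ is connected, the conclusions of Theorems \ref{thm:plus} and \ref{thm:minus} hold for every nonconstant smooth map.
\end{cor}

\begin{rem}
1) Constant maps must be excluded (cf.\ \cite[Remark 3.8]{IMOP}), since they are quaternionic with respect to every lift,
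holomorphic or not.

2) By \cite[Corollary 3.6]{IMOP}, a quaternionic map is real-analytic away from the frontier of the zero set of its differential.
Theorem \ref{thm:rank} shows that this frontier is empty.
\end{rem}

\appendix

\section{Comparison with earlier proofs}

The proof of Theorem \ref{thm:plus} in \cite{IMOP} first passes to the set where $\phi$ has locally constant rank.
It then replaces $N$ by the image of $\phi$, using that quaternionic submanifolds are totally geodesic, and splits $TM$ into
$\ker\dif\phi$ and a complement. The kernel is handled with local admissible complex structures, which come from the
integrability of $\J^+$. The complement is handled with Oproiu's description of quaternionic connections \cite{Opr}.
Theorem \ref{thm:minus} is obtained there with the help of Theorem \ref{thm:plus}. In Section \ref{section:3} above,
none of these steps occurs, and the two theorems are proved independently of each other.

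Two ingredients are taken from \cite{IMOP}. The relation $\dif\phi\circ J=\Phi(J)\circ\dif\phi$ is differentiated
there too, in the proof of Proposition 3.2, to express holomorphicity in terms of $B$. Also, Lemma \ref{lem:sym} is the last
step of the proof of their Proposition 2.12.

The closest precedent we know for our use of symmetry concerns the identity map of a manifold with two connections.
Ivanov, Minchev and Zamkovoy \cite[Proposition 3.1 and Corollary 3.3]{IvaMinZam}, following Alekseevsky, Marchiafava and
Pontecorvo \cite{AleMarPon}, compare the two resulting structures $\J^+$. They express the $(0,2)$-part of the difference
of the torsions as the skew-symmetrisation of the obstruction, and expand it in an admissible frame.
A related computation underlies the integrability criterion for almost complex submanifolds in \cite{AleMar01}.
The point added here is that the symmetry can be combined with the rank count of Lemma \ref{lem:rank}(ii).
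This applies to an arbitrary quaternionic map, without reducing it to a submersion or a diffeomorphism,
and it treats horizontal and vertical directions at once.

In Section \ref{section:4}, the relations between the forms $a_i$ are those of \cite[Proposition 3.1]{IvaMinZam},
and $S$ is Oproiu's tensor \cite{Opr} (see \cite{AleMar96}). We do not know of an earlier statement of Theorem \ref{thm:rank}.

\end{document}
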